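\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SV}{\mathcal S_{\mathrm{Val}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}

\title{\large\textbf{GERSTEN'S INJECTIVITY OVER VALUATION RINGS\\ AND LIFTING FROM THE RESIDUE FIELD}}
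\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which lisse rational motives over $\Z[1/N]$ satisfy Gersten's injectivity for smooth algebras over valuation rings: exactly those whose cohomology over each algebraically closed field of positive characteristic lifts to the Witt vectors. The necessity of lifting comes from an integral formula, valid for every motivic spectrum, for a valuation ring of rank two. It follows that Gersten's injectivity over valuation rings fails for $K_0$ with coefficients in the square of an elliptic curve, in every positive residue characteristic. For algebraic $K$-theory itself, the rational conjecture becomes equivalent to the surjectivity of $K_*(W(k))_\Q\to K_*(k)_\Q$, which remains open.
\end{abstract}

\tableofcontents

\section{Gersten's Injectivity and the Lifting Problem}

Let $\SV$ be the class of integral domains that are semilocalisations, at finitely many primes, of smooth algebras over valuation rings. Following \cite{Kun24}, a functor $F$ from rings to abelian groups \emph{satisfies Gersten's injectivity for $\SV$} if $F(A)\to F(\Frac A)$ is injective for every $A\in\SV$. Kundu proposed that the functors of `motivic type' should have this property. His reason is that, by Zariski's local uniformisation conjecture, the rings in $\SV$ should be ind-regular. He proved it for algebraic $K$-theory when the valuation ring contains a field.

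\subsubsection*{Digression: the mixed-characteristic case}
The situation for $K$-theory in mixed characteristic is as follows.
\begin{itemize}
\item[$\circ$] For discrete valuation rings, the injectivity is known with finite coefficients \cite{Gil86,GeL00} and is open rationally. The case of smooth algebras over such rings reduces to this one \cite{GiL87}.
\item[$\circ$] Over general valuation rings, similar reductions are given in \cite{Kun24,BK25}. The injectivity is known for henselian local rings with invertible finite coefficients \cite{Fel26b}.
\item[$\circ$] For ramified regular local rings of dimension two, it is false, both with finite coefficients \cite{Fel26a} and integrally \cite{OAI26}.
\end{itemize}
By the last item, ind-regularity no longer gives a reason to expect Gersten's injectivity for $\SV$. We therefore ask what does govern it.

\begin{quest}
Which functors of motivic type satisfy Gersten's injectivity for $\SV$?
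\end{quest}

We answer this for lisse rational motives. Call a Beilinson motive $E$ over $\Z[1/N]$ \emph{lisse} if it lies in the localising subcategory generated by the dualisable objects. Write $E(A)=\bigoplus E^{a,b}(A)$ for the cohomology of a $\Z[1/N]$-algebra $A$ with coefficients in $E$. Examples are rational motivic cohomology, rational $K$-theory, and $K_*(X\times-)_\Q$ for a smooth, proper $\Z[1/N]$-scheme $X$.

Given a henselian discrete valuation ring $\Lambda$ with uniformiser $\pi$ and residue field $k$, put
\[
\Lambda(t):=\Lambda[t]_{\pi\Lambda[t]}\qquad\text{and}\qquad V_\Lambda:=\Lambda(t)\times_{k(t)}k[t]_{(t)}.
\]
The ring $V_\Lambda$ is a valuation ring of rank two, with maximal ideal $tV_\Lambda$ and residue field $k$.

\begin{thm}[\S\ref{sec:lifting}]\label{thm:A}
For a lisse Beilinson motive $E$ over $\Z[1/N]$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
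\item The map $E(A)\to E(\Frac A)$ is injective for every $\Z[1/N]$-algebra $A\in\SV$.
\item It is injective for $A=V_{W(k)}$, for every algebraically closed field $k$ of positive characteristic prime to $N$.
\item The map $E(W(k))\to E(k)$ is surjective for every such $k$.
\end{enumerate}
\end{thm}

\begin{thm}[\S\ref{sec:ranktwo}]\label{thm:B}
For every henselian discrete valuation ring $\Lambda$ and every motivic spectrum $E\in\SH(\Lambda)$, there is an isomorphism
\[
\coker\bigl(E^{a,b}(\Lambda)\to E^{a,b}(k)\bigr)\;\cong\;\ker\bigl(E^{a+2,b+1}(V_\Lambda)\to E^{a+2,b+1}(V_\Lambda[1/t])\bigr).
\]
\end{thm}

We draw two consequences.
\begin{itemize}
\item[$\circ$] Gersten's injectivity for $\SV$ is false for some pure motives. For every prime $p$, it fails rationally for $K_0(X\times-)$, where $X$ is the square of an elliptic curve over $\Z_{(p)}$ without complex multiplication (Corollary~\ref{cor:counter}).
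\item[$\circ$] Rational $K$-theory satisfies Gersten's injectivity for $\SV$ if and only if the maps $K_*(W(k))_\Q\to K_*(k)_\Q$ are surjective (Corollary~\ref{cor:K}).
\end{itemize}
We do not decide whether these maps are surjective. In particular, we do not settle Gersten's conjecture for discrete valuation rings. The implication (iii)$\Rightarrow$(i) is proved with rational coefficients only.

\subsection*{Background and Remarks on Theorem \ref{thm:A}}
For a discrete valuation ring, it is classical that lifting implies injectivity: one multiplies a lift by a uniformiser. This observation, together with transfers, underlies \cite{Gil86}. We extend it to $\SV$ in three steps.
\begin{itemize}
\item[$\circ$] When the fraction field is algebraically closed, alterations produce generators for the cohomology supported at the closed point. The local calculation is the usual one for nearby cycles (cf.\ \cite[Chapitre 3]{Ayo07}). Alterations are used in a similar way in \cite{Niz98} and \cite[\S3]{AMM22}.
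\item[$\circ$] We descend to semilocal Pr\"ufer domains by normalising these generators at the other maximal ideals.
\item[$\circ$] We pass to smooth algebras by recasting the argument of \cite{GiL87} in terms of compactly supported cohomology. The geometric input is the presentation lemma of \cite{Kun24}.
\end{itemize}

\subsection*{Background and Remarks on Theorem \ref{thm:B}}
The proof combines excision for composite valuations, as used in \cite{KM21}, with residues on the projective line.

For discrete valuation rings, injectivity does not force lifting. Let $X$ be a product of two elliptic curves over $\Z_p$. Spie\ss{} \cite{Spi99} showed that every divisor on the special fibre becomes torsion in $\mathrm{CH}^2(X)$, although such a divisor need not lift. Theorem~\ref{thm:B} shows that a valuation ring of rank two detects every class that does not lift.

\subsection*{Notations and conventions}
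\begin{itemize}
\item[$\circ$] All schemes, including the open complements that occur, are quasi-compact and quasi-separated.
\item[$\circ$] For $E\in\SH(S)$ and an $S$-scheme $Y$, we put $E^{a,b}(Y)=\Hom(\mathbf 1_Y,\Sigma^{a,b}E_Y)$. The cohomology with supports in a closed subset $Z$ is $E_Z(Y)$, and $\partial\colon E(Y\setminus Z)\to E_Z(Y)$ is the boundary map.
\item[$\circ$] A unit $t$ on $Y$ defines a class $[t]\in\mathbf 1^{1,1}(Y)$. For units $t_i$ and a finite ordered set $I$, we write $[t_I]=\prod_{i\in I}[t_i]$.
\item[$\circ$] The unit Beilinson motive over $Y$ is $\Q_Y$, and $H^{a,b}$ is the cohomology that it represents. In it, $[st]=[s]+[t]$.
\item[$\circ$] A closed subset carries its reduced structure.
\end{itemize}

\section{Generalities on Motivic Spectra and Pr\"ufer Domains}

We first list the results that we quote. We then prove two lemmas on units, which are used together in \S\ref{sec:lifting}.

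\begin{para}[Motivic spectra]\label{par:motivic}
We use the six operations, localisation and Zariski excision (see \cite{Ayo07,CD19}, and \cite[Appendix C]{Hoy14} for non-Noetherian schemes). We also use the following facts.
\begin{enumerate}[(a)]
\item \emph{Continuity.} The functor $\SH$ takes cofiltered limits of schemes with affine transition maps to colimits. In particular, $E(-)$ commutes with filtered colimits of rings \cite[Appendix C]{Hoy14}.
\item \emph{Milnor excision.} The cohomology represented by a motivic spectrum takes Milnor squares of rings to cartesian squares of spectra \cite{EHIK21}.
\item \emph{Absolute purity.} For a regular divisor $i\colon D\to Y$ in a regular scheme of finite dimension, $i^!\Q_Y\cong\Q_D(-1)[-2]$ \cite[Theorem 14.4.1]{CD19}. If $D=V(x)$, the generator is $\partial[x]$, up to sign. The functor $i^!$ commutes with sums and with tensoring by dualisable objects, so $i^!E_Y\cong E_D(-1)[-2]$ for every lisse $E$.
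\item \emph{Galois descent.} Let $A$ be a normal domain of finite type over $\Z[1/N]$, and let $A'$ be its normalisation in a finite normal extension of $\Frac A$ with automorphism group $G$. Then $E(A)=E(A')^G$ for every Beilinson motive $E$ \cite[\S3.3 and Theorem 14.3.4]{CD19}.
\item \emph{$K$-theory.} The spectrum $\mathrm{KGL}$ represents homotopy $K$-theory, with $\mathrm{KGL}^{a,b}=KH_{2b-a}$, and $\mathrm{KGL}_\Q=\bigoplus_i\Q(i)[2i]$ is lisse \cite[\S\S13--14]{CD19}. On smooth schemes over valuation rings, $K=KH$ \cite[\S2]{AMM22}. For $X$ smooth and proper, $KH(X\times-)$ is represented by the tensor product of $\mathrm{KGL}$ with the dual of $\Sigma^\infty X_+$.
\end{enumerate}
\end{para}

\begin{para}[Pr\"ufer domains]\label{par:prufer}
\leavevmode
\begin{enumerate}[(a)]
\item Let $P$ be a semilocal Pr\"ufer domain whose fraction field $K$ is finitely generated. Then $\Spec P$ is finite. The integral closure of $P$ in a finite normal extension $K'/K$ is again a semilocal Pr\"ufer domain. Its localisations at the primes over a maximal ideal $\m$ are the extensions of $P_\m$ to $K'$, and $\Aut(K'/K)$ permutes them transitively \cite[Chapter VI, \S\S7, 8 and 10]{Bou}.
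\item The local ring of a smooth scheme over a valuation ring at a generic point of a fibre is a valuation ring \cite[Lemma 2.13]{Kun24}.
\item Let $X$ be affine and smooth of pure relative dimension $d>0$ over a valuation ring $V$ of finite rank. Let $Y\subset X$ be a $V$-flat, closed subscheme that contains no component of a fibre. Then any finite set of points of $X$ has an affine open neighbourhood $X'$ with a smooth morphism $X'\to\A^{d-1}_V$ of relative dimension $1$ that is quasi-finite on $Y\cap X'$ \cite[Presentation Lemma 3.2]{Kun24}.
\end{enumerate}
\end{para}

\begin{lem}\label{lem:normalise}
Let $B$ be the spectrum of a semilocal ring, and let $C,D\subset B$ be disjoint closed subsets. Let $\mathcal L$ be a line bundle on an open neighbourhood $\Omega$ of $D$, with a section $s$ whose zero set is $D$. There is a $g\in\cO(B)$ with zero set $D$ such that $g|_C=1$ and $(\cO_\Omega,g)\cong(\mathcal L,s)$.
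\end{lem}
\begin{proof}
Use $s$ to glue $(\mathcal L,s)$ to $(\cO_{B\setminus D},1)$ along $\Omega\setminus D$. The resulting line bundle on $B$ is trivial, since $B$ is semilocal. The section thus becomes a function $g_0$ with zero set $D$. Its restriction to $C$ is a unit. Every unit of a quotient of a semilocal ring lifts to a unit, so we may rescale $g_0$ to be $1$ on $C$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $C\subset Y$ be closed, with complement $j\colon U\to Y$. Let $t\in\cO(Y)^\times$ satisfy $t|_C=1$. For every $E\in\SH(Y)$ and every $\beta\in E(U)$, the class $\beta\cdot[t]\in E(U)$ extends to $Y$.
\end{lem}
\begin{proof}
The class $[t]$ vanishes on $C$. By localisation, it lifts to a morphism $\mathbf 1_Y\to\Sigma^{1,1}j_!\mathbf 1_U$. Regard $\beta$ as a class on $Y$ with coefficients in $j_*j^*E$. Its product with the lift has coefficients in $j_*j^*E\otimes j_!\mathbf 1_U\cong j_!j^*E$. The image of this product under $j_!j^*E\to E$ is the required extension.
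\end{proof}

\section{The Kernel for a Valuation Ring of Rank Two}\label{sec:ranktwo}

In this section, we prove Theorem~\ref{thm:B}. The point is that, over a henselian base, the residue at the origin of the special fibre is the reduction of a sum of horizontal residues.

\begin{para}[Residues]\label{par:res}
Let $A$ be a $\Lambda$-algebra, let $Z\subset\A^1_A$ be a closed subscheme that is finite over $A$, and let $\Omega$ be an open neighbourhood of $Z$. Then $Z$ is closed in $\PP^1_A$ and misses $\infty$. We define
\[
\res_Z\colon E^{a+1,b+1}(\Omega\setminus Z)\xrightarrow{\ \partial\ }E^{a+2,b+1}_Z(\Omega)=E^{a+2,b+1}_Z(\PP^1_A)\longrightarrow E^{a+2,b+1}(\PP^1_A,\infty)\cong E^{a,b}(A).
\]
If $Z$ is the zero section, the second arrow is an isomorphism, because $\PP^1\setminus\{0\}$ is contractible. We take for the last identification the one given by $\PP^1/\infty\simeq\A^1/\mathbb G_m\simeq\Sigma\mathbb G_m$, normalised so that $\res_0(\alpha\cdot[t])=\alpha$. The map $\res_Z$ commutes with base change in $A$ and with shrinking $\Omega$.
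\end{para}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $V=V_\Lambda$ and $O=k[t]_{(t)}$, so that $V[1/t]=\Lambda(t)$ and $O[1/t]=k(t)$. The square defining $V$ is a Milnor square. By \ref{par:motivic}(b) and \ref{par:res}, we get
\[
E^{a+2,b+1}_{\{t=0\}}(V)\cong E^{a+2,b+1}_{\{t=0\}}(O)\cong E^{a,b}(k).
\]
The localisation sequence of $V$ therefore reads
\[
E^{a+1,b+1}(\Lambda(t))\xrightarrow{\ \rho\ }E^{a,b}(k)\longrightarrow E^{a+2,b+1}(V)\longrightarrow E^{a+2,b+1}(V[1/t]),
\]
where $\rho$ is the reduction to $k(t)$ followed by $\res_0$. We must show that the image of $\rho$ equals the image of $E^{a,b}(\Lambda)$.

If $\alpha\in E^{a,b}(\Lambda)$, then $\rho(\alpha\cdot[t])=\alpha|_k$. This gives one inclusion.

Conversely, let $\beta\in E^{a+1,b+1}(\Lambda(t))$. By continuity, $\beta$ is defined over $\Lambda[t][1/f]$ for some $f\notin\pi\Lambda[t]$, and we may assume that $t$ divides $f$. The scheme $V(f)$ is quasi-finite over the henselian ring $\Lambda$. Hence $V(f)=Z\sqcup Z'$, where $Z$ is finite over $\Lambda$ and its special fibre is supported at the origin. Taking $\Omega=\A^1_\Lambda\setminus Z'$, we obtain a class $\res_Z(\beta)\in E^{a,b}(\Lambda)$. Residues commute with base change, so this class reduces to $\rho(\beta)$.
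\end{proof}

\begin{cor}\label{cor:counter}
Let $p$ be a prime, let $\mathcal E$ be an elliptic curve over $\Z_{(p)}$ whose geometric generic fibre has no complex multiplication, and put $X=\mathcal E\times\mathcal E$ and $V=V_{\Z_p}$. The kernel of
\[
K_0(X_V)\longrightarrow K_0(X_{\Frac V})
\]
contains an element of infinite order.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:B} and \ref{par:motivic}(e), this kernel contains the cokernel of $K_0(X_{\Z_p})\to K_0(X_{\mathbb F_p})$. Let $\Gamma\subset X_{\mathbb F_p}$ be the graph of the Frobenius endomorphism $\varphi$. Suppose that $n[\cO(\Gamma)]$ lifts for some $n>0$. Taking determinants, we get a line bundle $\mathcal L$ on $X_{\Z_p}$ that lifts $\cO(n\Gamma)$. The morphism
\[
\mathcal E_{\Z_p}\longrightarrow\mathrm{Pic}^0_{\mathcal E_{\Z_p}}=\mathcal E_{\Z_p},\qquad x\longmapsto\mathcal L|_{\{x\}\times\mathcal E}\otimes\mathcal L|_{\{0\}\times\mathcal E}^{-1},
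\]
is an endomorphism that lifts $n\varphi$. By hypothesis, it is multiplication by an integer $m$. Comparing degrees gives $m^2=n^2p$, which is impossible.
\end{proof}

Such a curve $\mathcal E$ exists for every $p$, since only finitely many rational $j$-invariants have complex multiplication.

\begin{rem}
No failure of local uniformisation is involved here. The ring $V_\Lambda$ is the union of the regular local rings $\Lambda[t,\pi/t^n]_{(t,\pi/t^n)}$.
\end{rem}

\section{Gersten's Injectivity from Lifting}\label{sec:lifting}

In this section, $E$ is a lisse Beilinson motive over $\Z[1/N]$, and all rings are $\Z[1/N]$-algebras. We say that $E$ has the \emph{lifting property} if it satisfies Theorem~\ref{thm:A}(iii). We first check that lifts to the Witt vectors give lifts to all henselian rings.

\begin{lem}\label{lem:henselian}
If $E$ has the lifting property, then $E(R)\to E(k)$ is surjective for every henselian local ring $R$ with an algebraically closed residue field $k$.
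\end{lem}
\begin{proof}
If $k$ has characteristic $0$, it is ind-smooth over $\Z[1/N]$. Otherwise $W(k)$ is, by N\'eron--Popescu desingularisation \cite{Pop86}. In both cases, a given class in $E(k)$ comes from a smooth $\Z[1/N]$-algebra $A$ along a homomorphism $A\to k$. Since $R$ is henselian, this homomorphism lifts to $R$.
\end{proof}

\begin{lem}\label{lem:snc}
Let $R$ be a regular local ring with closed point $z$, let $x_1,\dots,x_r$ be part of a regular system of parameters, and let $j$ be the inclusion of the complement of $V(x_1\cdots x_r)$. Multiplication by the classes $[x_I]$ gives an isomorphism
\[
\bigoplus_{I\subseteq\{1,\dots,r\}}E_z(-|I|)[-|I|]\xrightarrow{\ \sim\ }z^*j_*j^*E.
\]
\end{lem}
\begin{proof}
We induct on $r$, the case $r=0$ being trivial. Let $Y'$ be the complement of $V(x_1\cdots x_{r-1})$. Let $i'\colon D'\to Y'$ be the divisor $x_r=0$, with complement $j'$. By \ref{par:motivic}(c), there is an exact triangle
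\[
E_{Y'}\longrightarrow j'_*j'^*E\longrightarrow i'_*E_{D'}(-1)[-1].
\]
The composite of $[x_r]\colon E_{Y'}(-1)[-1]\to j'_*j'^*E$ with the second arrow is the restriction to $D'$, up to sign. Push the triangle forward to $\Spec R$ and restrict it to $z$. The induction hypothesis for $R$ identifies the first term with the sum over the $I$ that omit $r$. The hypothesis for $R/(x_r)$ identifies the third with the sum over the $I$ that contain $r$.
\end{proof}

\begin{lem}\label{lem:generators}
Let $K$ be a finitely generated field, and let $V$ be a valuation ring of $\overline K$ with maximal ideal $\m\neq0$. Put $U=\Spec V\setminus\{\m\}$. If $E$ has the lifting property, then $E_{\{\m\}}(V)$ is generated by the classes
\[
\partial\bigl(\alpha\cdot[t_1]\cdots[t_r]\bigr),\qquad r\ge1,\quad\alpha\in E(V),\quad t_1,\dots,t_r\in\m\cap\cO(U)^\times .
\]
\end{lem}
\begin{proof}
The ring $V$ has finite rank, so $U=\Spec V[1/a]$ for some $a\in\m$. Consider the regular local rings $R\subset V$, essentially of finite type over $\Z$ and dominated by $V$, in which $a$ is a unit times a monomial in a regular system of parameters.

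Every finitely generated subring $A\subset V$ containing $a$ lies in such an $R$. Indeed, there is an alteration of $\Spec A$ with regular source on which the preimage of $V(a)$ is a strict normal crossings divisor (de Jong; see \cite[Expos\'e X, Theorems 2.1 and 2.4]{ILO14}). Embed its function field into $\overline K$ over $\Frac A$, and take the local ring at the centre of $V$. It follows that the rings $R$ form a filtered family with union $V$.

Let $i\colon\Spec k\to\Spec V$ be the closed point and let $j$ be the inclusion of $U$. Let $\Psi$ be the cohomology of $\Spec k$ with coefficients in $i^*j_*j^*E$. By continuity, $j_*j^*E$ is the colimit of the pullbacks of the analogous objects over the rings $R$. Each morphism $\Spec k\to\Spec R$ factors through the closed point. Lemma~\ref{lem:snc} thus gives
\[
\Psi=\operatorname*{colim}_R\ \bigoplus_I E(k)\cdot[x_I],
\]
where the $x_i$ are the parameters of $R$ that divide $a$. They lie in $\m\cap\cO(U)^\times$.

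In particular, $E(k)\to\Psi$ is injective. The triangle $i^!E\to i^*E\to i^*j_*j^*E$ then shows that $E_{\{\m\}}(V)=\Psi/E(k)$. Under this identification, $\partial$ is induced by the restriction $E(U)\to\Psi$.

Finally, $V$ is henselian with an algebraically closed residue field. By Lemma~\ref{lem:henselian}, each $\bar\alpha\in E(k)$ lifts to some $\alpha\in E(V)$. The generator $\bar\alpha\cdot[x_I]$ of $\Psi$ is then the image of $\alpha\cdot[x_I]\in E(U)$.
\end{proof}

The generators in Lemma~\ref{lem:generators} are boundaries on $V$. To descend from $\overline K$ to $K$, we need them to be boundaries on a semilocal ring that sees all the conjugates of $V$. This is where the factors $[t_i]$ are used.

\begin{prop}\label{prop:prufer}
If $E$ has the lifting property, then $E(P)\to E(K)$ is injective for every semilocal Pr\"ufer domain $P$ with a finitely generated fraction field $K$.
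\end{prop}
\begin{proof}
Let $\m\ne0$ be a maximal ideal. By prime avoidance, $\Spec P\setminus\{\m\}$ is the spectrum of a localisation of $P$, which is a semilocal Pr\"ufer domain with fewer primes. By induction, it suffices to show that each $y\in E_{\{\m\}}(P)$ maps to zero in $E(P)$.

Extend $P_\m$ to a valuation ring $V$ of $\overline K$. For a finite normal extension $K'/K$, let $P'$ be the integral closure of $P$ in $K'$, and let $\m'\subset P'$ be the centre of $V$. Put
\[
V'=P'_{\m'}=V\cap K',\qquad U'=\Spec V'\setminus\{\m'\},\qquad C=\Spec P'\setminus\Spec V'.
\]
Since $\Spec P'$ is finite, $C$ is closed, and $E_{\{\m'\}}(P')=E_{\{\m'\}}(V')$. Let $y'$ be the image of $y$ in this group. By Lemma~\ref{lem:generators} and continuity, we may choose $K'$ so that $y'$ is a sum of classes
\begin{equation}\label{eq:gen}
\partial\bigl(\alpha\cdot[t_1]\cdots[t_r]\bigr),\qquad\alpha\in E(V'),\quad t_i\in\m'V'\cap\cO(U')^\times .
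\end{equation}

\smallskip\noindent\underline{Claim}: The image of $y'$ in $E(P')$ is zero.

\smallskip\noindent\underline{Proof}: Apply Lemma~\ref{lem:normalise} with $B=\Spec P'$, $D=\{\m'\}$ and $\Omega=\Spec V'$. It gives $t_i=u_ig_i$, where $u_i\in V'^\times$, and where $g_i\in P'$ vanishes only at $\m'$ and equals $1$ on $C$. Expand \eqref{eq:gen} using $[t_i]=[u_i]+[g_i]$.

The term without any $[g_i]$ is defined on $\Spec V'$, so its boundary is zero. Every other term has the form $\partial(\beta\cdot[g_i])$ with $\beta\in E(U')$. The complement of $U'$ in $\Spec P'\setminus\{\m'\}$ is $C$. By Lemma~\ref{lem:extend}, the class $\beta\cdot[g_i]$ extends to $\Spec P'\setminus\{\m'\}$. Its boundary therefore maps to zero in $E(P')$. This proves the claim.

\smallskip
The pullback of $y$ to $P'$ is the sum of its components at the maximal ideals over $\m$. By \ref{par:prufer}(a), these components are conjugates of $y'$ under $\Aut(K'/K)$. Hence $y$ maps to zero in $E(P')$.

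It remains to see that $E(P)\to E(P')$ is injective. The ring $P$ is the filtered union of its normal, finitely generated $\Z[1/N]$-subalgebras with fraction field $K$, and $P'$ is the union of their normalisations in $K'$. We conclude by \ref{par:motivic}(a) and (d).
\end{proof}

We now pass to smooth algebras. The next lemma is a motivic form of the key step of \cite{GiL87}. It does not use the lifting property.

\begin{lem}\label{lem:curve}
Let $B$ be the spectrum of a semilocal ring, let $q\colon T\to B$ be a smooth, affine curve with a section $\Delta$, and let $i\colon Z\to T$ be a finitely presented, closed subscheme that is quasi-finite over $B$. The composite
\[
E_Z(T)\longrightarrow E(T)\xrightarrow{\ \Delta^*\ }E(B)
\]
is zero.
\end{lem}
\begin{proof}
By adjunction, the composite is induced by the morphism of motives
\[
\Q_B\xrightarrow{\ \Delta\ }q_\sharp\Q_T\longrightarrow q_\sharp i_*\Q_Z,
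\]
so it suffices to show that this morphism vanishes. We use Poincar\'e duality $q_\sharp\cong q_!(1)[2]$ \cite[\S2.4]{CD19}. It identifies the first arrow with the compactly supported cycle class of the section. This class is the image of the localised Chern class $c_1(\cO(\Delta),s)\in H^{2,1}_\Delta(T)$, where $s$ is the canonical section. The second arrow is the restriction to $Z$.

By Zariski's main theorem, there is an open immersion $u\colon Z\to\overline Z$ into a finite, finitely presented $B$-scheme. The scheme $D=Z\cap\Delta$ is finite over $B$, hence closed in $\overline Z$. The morphism in question is the image of $\theta=c_1(\cO(\Delta),s)|_Z$ under
\[
H^{2,1}_D(Z)=H^{2,1}_D(\overline Z,u_!\Q_Z)\longrightarrow H^{2,1}(\overline Z,u_!\Q_Z).
\]

The scheme $\overline Z$ is affine and semilocal. Lemma~\ref{lem:normalise} gives a $g\in\cO(\overline Z)$ with zero set $D$ that equals $1$ on $\overline Z\setminus Z$ and satisfies $(\cO_Z,g)\cong(\cO(\Delta),s)|_Z$. Thus $\theta=\pm\partial[g]$. Since $[g]$ vanishes on $\overline Z\setminus Z$, it lifts to $H^{1,1}(\overline Z\setminus D,u_!\Q_Z)$. Hence $\theta$ is a boundary in the localisation sequence with coefficients in $u_!\Q_Z$, and its image is zero.
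\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) follows from Theorem~\ref{thm:B}.

Assume (iii). Let $A$ be a semilocalisation of an integral, affine, smooth scheme $X$ of relative dimension $d$ over a valuation ring $V$. The ring $V$ is the filtered union of its intersections with the finitely generated subfields of $\Frac V$, and $X$ descends to one of them. By continuity, we may assume that $\Frac V$ is finitely generated. Then $V$ has finite rank.

Let $\mathcal P\subset\Spec A$ be the finite set of points that are generic in their fibre over $V$. By \ref{par:prufer}(b), the semilocalisation $A_{\mathcal P}$ is a Pr\"ufer domain, and its fraction field is finitely generated. By Proposition~\ref{prop:prufer}, it remains to show that $E(A)\to E(A_{\mathcal P})$ is injective. If $d=0$, then $A=A_{\mathcal P}$, so assume that $d>0$.

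Let $y$ lie in the kernel. Then $y$ vanishes on $A[1/f]$ for some $f\in A$ that lies in no prime of $\mathcal P$. After shrinking $X$ around $\Spec A$, we may assume that $f\in\cO(X)$ and that $y$ comes from $E_Y(X)$, where $Y=V(f)$.

If $Y$ contains a component of a fibre, then the generic point of that component is not in $\Spec A$, so its closure in $X$ misses $\Spec A$. We remove these finitely many closures and shrink $X$ to be affine again. Now $f$ is a nonzerodivisor on every fibre, so $Y$ is $V$-flat. By \ref{par:prufer}(c), after shrinking once more, there is a smooth morphism $X\to\A^{d-1}_V$ of relative dimension $1$ that is quasi-finite on $Y$.

Put $B=\Spec A$ and $T=X\times_{\A^{d-1}_V}B$. Let $Z\subset T$ be the preimage of $Y$, and let $\Delta$ be the section given by $B\to X$. The class $y$ lies in the image of $E_Z(T)\to E(T)\xrightarrow{\Delta^*}E(B)$. By Lemma~\ref{lem:curve}, it is zero.
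\end{proof}

We finish with algebraic $K$-theory, for which we keep track of the degrees.

\begin{cor}\label{cor:K}
For an integer $n\ge0$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The functors $K_m(-)_\Q$ with $m\le n$ satisfy Gersten's injectivity for $\SV$.
\item The map $K_m(W(k))_\Q\to K_m(k)_\Q$ is surjective for every $m\le n$ and every algebraically closed field $k$ of positive characteristic.
\end{enumerate}
\end{cor}
\begin{proof}
The isomorphism of Theorem~\ref{thm:B} preserves the $K$-theoretic degree, so (i) implies (ii). In the proof of the converse, the lifting property enters only in Lemma~\ref{lem:generators}. There, a generator of degree $m$ requires a lift of a class in $K_{m+1-r}(k)_\Q$ with $r\ge1$.
\end{proof}

Symbols always lift, so both conditions hold for $n\le2$. They hold for all $n$ under Beilinson's conjecture that $K^M_*(k)_\Q=K_*(k)_\Q$ in positive characteristic, which follows from Parshin's conjecture \cite{Gei98}. In the first open degree, there is a conditional converse. Recall the rigidity conjecture in characteristic $0$: for every field $F\supseteq\Q$, the group $K_3(F)_\Q$ is generated by symbols and by classes from the number fields contained in $F$.

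\begin{cor}
Assume the rigidity conjecture in characteristic $0$. Then $K_3(-)_\Q$ satisfies Gersten's injectivity for $\SV$ if and only if $K_3(k)_\Q$ is generated by symbols for every algebraically closed field $k$ of positive characteristic.
\end{cor}
\begin{proof}
The `if' part follows from Corollary~\ref{cor:K}. Conversely, by Theorem~\ref{thm:B}, every $\alpha\in K_3(k)_\Q$ has a lift $\tilde\alpha\in K_3(W(k))_\Q$. Over $F=W(k)[1/p]$, write $\tilde\alpha=\mu+\nu$, where $\mu$ is a combination of symbols and $\nu$ comes from a number field $F_0\subset F$. The specialisation map $K_3(F)_\Q\to K_3(k)_\Q$ attached to the uniformiser $p$ sends $\tilde\alpha$ to $\alpha$ and symbols to symbols.

The higher $K$-groups of finite fields are torsion. Hence $\nu$ comes from the ring of integers of $F_0$, and its specialisation, which factors through a finite field, vanishes. So $\alpha$ is a combination of symbols.
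\end{proof}

\end{document}
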